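\documentclass[reqno,a4paper]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}

\numberwithin{equation}{section}
\renewcommand\epsilon{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Ms}{\mathcal{M}_s}
\newcommand{\I}{\mathbf{I}}
\newcommand{\J}{\mathbf{J}}
\newcommand{\var}{\operatorname{var}}

\begin{document}

\title[A short proof of large deviations for empirical entropies]
{A short proof of the large deviation principle for empirical
entropies of $g$-measures}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Chazottes and Gabrielli proved that, under any $g$-measure, the
conditional and the rescaled $k(n)$-block empirical entropies satisfy a
large deviation principle when $k(n)$ diverges and is at most
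$(1-\epsilon)\log n/\log|A|$. We give a short proof, the same for both
estimators, based on a Kraft inequality, the weak law of large numbers
and compactness. It applies whenever $k(n)\to\infty$ and
$|A|^{k(n)}=o(n)$, and it also covers the relative empirical entropies.
\end{abstract}

\keywords{Plug-in estimator, conditional entropy, relative entropy,
$g$-measure, Kraft inequality.}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

Suppose that the entropy of a stationary source on a finite alphabet $A$
has to be estimated from one sample $x_1,\dots,x_n$. The plug-in method
records the frequencies of the blocks of length $k$ in the sample and
computes the entropy of these frequencies. To reach the entropy of the
source, $k$ must tend to infinity with $n$. Ornstein and Weiss \cite{OW}
showed that logarithmic growth gives almost sure convergence for ergodic
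sources. Gaussian fluctuations were studied by Gabrielli, Galves and
Guiol \cite{GGG} for chains with exponential loss of memory.

Large deviations were obtained by Chazottes and Gabrielli \cite{CG}, for
every $g$-measure. Their proof, the only one we know, works with the
types of order $k(n)$. For the lower bound they approximate a given
$k(n)$-block distribution by a type, by rounding the weights of a graph
along its cycles and then reconnecting it. They control the resulting
change of entropy with a modulus of continuity, and they bound the size
of the type from below by counting Eulerian circuits and applying
Stirling's formula. For the upper bound they build Markov extensions,
differently for each estimator.

Here we prove their theorem without any of these steps. We use only two
properties of the estimator $U_n$. First,
$\sum_{x\in A^n}e^{-nU_n(x)}\le e^{o(n)}$, so that few words have a
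small value of $U_n$. Second, $U_n$ is at most the rescaled empirical
entropy of any \emph{fixed} order. Now let $\nu$ be a stationary measure
with entropy $h(\nu)$. At least $e^{n(h(\nu)-\delta)}$ words have an
empirical measure close to $\nu$. By the second property none of them
has $U_n$ much above $h(\nu)$, and by the first only a negligible
fraction has $U_n$ much below it. This is the lower bound. For the upper
bound, the first property reduces the probability of an event to the
contribution of a single word, and we take a weak limit of the empirical
measures of these words.

The ingredients are classical, and we prove them in full. The Kraft
inequality (Lemma \ref{kraft}) is Shtarkov's maximum likelihood sum
\cite{Sht}. It amounts to the elementary upper bounds of the method of
types \cite{S}, which \cite{CG} also uses. The count of words near $\nu$
(Lemma \ref{many}) is a form of the process-level lower bound, see
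\cite{FO,PS2}, and we get it by the usual concatenation of independent
blocks \cite{S}. Bounding a plug-in estimator from below by a counting
or coding argument is the standard way to prove its consistency
\cite{OW,S,D}. Our contribution is the observation that these facts
already give the whole large deviation principle, so that the block
statistics of order $k(n)$ never have to be prescribed.

Several neighbouring quantities have been studied on the exponential
scale: lengths of universal codes \cite{Me}, guesswork \cite{PS1,CD} and
return times \cite{CR}. In particular, the rate function found for
guesswork in \cite{CD}, under a differentiability assumption, can have a
linear part like the one below. Concentration bounds for the plug-in
estimator are given in \cite{CM}.

Section \ref{setup} fixes the notation. The results are stated in
Section \ref{main} and discussed in Section \ref{comments}. Section
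\ref{tools} states the two counting lemmas, Section \ref{proofs} deduces
the results from them, and Section \ref{app} proves them.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminary definitions and notions}\label{setup}

Throughout, $2\le|A|<\infty$, $T$ is the shift on $A^{\mathbb N}$, and
$[x]$ is the cylinder of sequences beginning with the word $x$. We write
$y_i^j=(y_i,\dots,y_j)$ and $\nu(f)=\int f\,d\nu$. The set $\Ms$ of
$T$-invariant probability measures is convex, and is compact and
metrizable in the weak topology. Its extreme points form the set
$\mathcal E$ of ergodic measures.

For a continuous $f:A^{\mathbb N}\to\mathbb R$ put
$S_nf=\sum_{i=0}^{n-1}f\circ T^i$ and
\[
\var_j(f)=\sup\{|f(y)-f(z)|:y_1^j=z_1^j\},\qquad
\epsilon_n(f)=\frac1n\sum_{j=1}^n\var_j(f).
\]
Both quantities tend to $0$ by uniform continuity, and
\begin{equation}\label{dist}
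|S_nf(y)-S_nf(z)|\le n\,\epsilon_n(f)\qquad\text{if }y_1^n=z_1^n .
\end{equation}

\subsection{$g$-measures}

Let $g>0$ be continuous on $A^{\mathbb N}$, with $\sum_{a\in A}g(ay)=1$
for all $y$. Put $\phi=\log g<0$ and $\epsilon_n=\epsilon_n(\phi)$. A
\emph{$g$-measure} is a measure $\rho\in\Ms$ such that
\begin{equation}\label{gm}
\rho(f)=\int\sum_{a\in A}g(ay)f(ay)\,d\rho(y)
\qquad\text{for all continuous }f.
\end{equation}
These are exactly the equilibrium states of $\phi$ \cite{L}, which is
the description used in \cite{CG}. We fix one of them; it need be
neither unique nor ergodic. Applying \eqref{gm} $n$ times gives
$\rho([x])=\int e^{S_n\phi(xz)}d\rho(z)$ for $x\in A^n$. Hence, by
\eqref{dist},
\begin{equation}\label{gibbs}
\big|\log\rho([y_1^n])-S_n\phi(y)\big|\le n\,\epsilon_n
\qquad\text{for all }y\in A^{\mathbb N}.
\end{equation}

\subsection{Entropies}

For $\nu\in\Ms$ and $k\ge1$ let
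\[
H_k(\nu)=-\sum_{a\in A^k}\nu([a])\log\nu([a]),\qquad
D_k(\nu|\rho)=\sum_{a\in A^k}\nu([a])\log\frac{\nu([a])}{\rho([a])},
\]
and let $h_k=H_k-H_{k-1}$ and $\Delta_k=D_k-D_{k-1}$, with $H_0=D_0=0$.
Each $H_k$ is continuous on $\Ms$. We use the following textbook facts
\cite{S,W}. The quantities $D_k$ and $\Delta_k$ are nonnegative. The
sequence $h_k(\nu)$ is nonnegative and nonincreasing, so that
\begin{equation}\label{mono}
0\le h_k(\nu)\le\frac{H_k(\nu)}k\le\frac{H_j(\nu)}j\le\log|A|
\qquad(1\le j\le k).
\end{equation}
The entropy $h(\nu)=\lim_jH_j(\nu)/j=\inf_jH_j(\nu)/j$ is affine and
upper semicontinuous on $\Ms$.

Integrating \eqref{gibbs} against $\nu$ gives
\begin{equation}\label{DH}
\Big|\frac{D_k(\nu|\rho)}k+\frac{H_k(\nu)}k+\nu(\phi)\Big|\le\epsilon_k .
\end{equation}
The relative entropy is therefore
\begin{equation}\label{rel}
h(\nu|\rho)=\lim_{k\to\infty}\frac{D_k(\nu|\rho)}k=-h(\nu)-\nu(\phi)\ge0 .
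\end{equation}

\subsection{Empirical measures and entropies}

For $x\in A^n$ let $\tilde x=xxx\cdots$ and
\[
\pi_x=\frac1n\sum_{i=0}^{n-1}\delta_{T^i\tilde x}\in\Ms .
\]
This measure is carried by at most $n$ points, so $H_k(\pi_x)\le\log n$
for all $k$, and $h(\pi_x)=0$. Taking $y=\tilde x$ in \eqref{gibbs} we
get
\begin{equation}\label{prob}
e^{n(\pi_x(\phi)-\epsilon_n)}\le\rho([x])\le e^{n(\pi_x(\phi)+\epsilon_n)} .
\end{equation}

\begin{definition}
The empirical entropies of order $k$ of $x\in A^n$ are
\[
\hat H_k(x)=H_k(\pi_x),\quad \hat h_k(x)=h_k(\pi_x),\quad
\hat D_k(x)=D_k(\pi_x|\rho),\quad \hat\Delta_k(x)=\Delta_k(\pi_x|\rho).
\]
\end{definition}

Functions on $A^n$ are regarded as random variables, the word $x$ having
probability $\rho([x])$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Main results}\label{main}

We assume that
\begin{equation}\label{growth}
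k(n)\to\infty\qquad\text{and}\qquad |A|^{k(n)}/n\to0 .
\end{equation}
This holds if $k(n)$ diverges and eventually satisfies
$k(n)\le(1-\epsilon)\log n/\log|A|$ for some $\epsilon>0$. Thus the next
two statements contain Theorems 3.1 and 3.2 of \cite{CG}.

\begin{theorem}[Empirical entropies]\label{one}
Let $\rho$ be a $g$-measure, assume \eqref{growth}, and let $U_n$ be
either $\hat h_{k(n)}$ or $\hat H_{k(n)}/k(n)$. For every closed
$C\subset\mathbb R$ and every open $O\subset\mathbb R$,
\[
\limsup_{n\to\infty}\frac1n\log\rho\{U_n\in C\}\le-\inf_C\I,\qquad
\liminf_{n\to\infty}\frac1n\log\rho\{U_n\in O\}\ge-\inf_O\I,
\]
where
\[
\I(u)=\inf\{h(\nu|\rho):\nu\in\Ms,\ h(\nu)=u\}
\]
for $u\in[0,\log|A|]$, and $\I(u)=+\infty$ otherwise. The function $\I$
is convex and lower semicontinuous, and
\begin{equation}\label{formula}
\I(u)=-u-\max\{\nu(\phi):\nu\in\Ms,\ h(\nu)\ge u\}
\qquad\text{for }u\in[0,\log|A|].
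\end{equation}
\end{theorem}

\begin{theorem}[Empirical relative entropies]\label{two}
Under the same assumptions, $\hat\Delta_{k(n)}$ and $\hat D_{k(n)}/k(n)$
satisfy the large deviation principle with rate function $\J(w)=w$ for
$w\in[0,L]$ and $\J(w)=+\infty$ otherwise, where
$L=-\inf\{\eta(\phi):\eta\in\mathcal E\}$.
\end{theorem}

For the rescaled entropy, the proof gives the exact range of block
lengths.

\begin{proposition}[Longer blocks]\label{long}
Let $\rho$ be a $g$-measure and let $k(n)\to\infty$. Then
$\hat H_{k(n)}/k(n)$ satisfies the large deviation principle with rate
function $\I$ if and only if
\begin{equation}\label{growth2}
\limsup_{n\to\infty}\frac{k(n)\log|A|}{\log n}\le1 .
\end{equation}
\end{proposition}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Comments on the results}\label{comments}

\noindent{\bf What the proof uses.} The estimator enters the proof of
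Theorem \ref{one} only through properties (a) and (b) of Section
\ref{proofone}, so the theorem holds for any sequence of functions
having them. We need no ergodic theorem, no Shannon--McMillan--Breiman
theorem, and no large deviation principle proved elsewhere.

\medskip

\noindent{\bf The growth condition.} It is remarked in \cite{CG} that
the argument given there works when $k(n)\to\infty$ and
$(\log n)^2|A|^{k(n)}/n\to0$. Condition \eqref{growth} drops the
logarithmic factor. Its second half is used only to obtain (a).

\medskip

\noindent{\bf The linear part of $\I$.} Let $h_*$ be the largest entropy
of a measure maximizing $\nu(\phi)$ over $\Ms$. By \eqref{formula},
$\I(u)=-u-\max_{\Ms}\nu(\phi)$ on $[0,h_*]$, whatever the modulus of
continuity of $g$. Compare \cite[Proposition 3.6]{CG}, where the linear
part is described for square summable variations.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
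\section{Two combinatorial tools}\label{tools}

The first lemma counts words from above, the second from below. Neither
involves $\rho$, and the second does not involve $k$.

\begin{lemma}\label{kraft}
If $|A|^{k(n)}/n\to0$, then
$\sum_{x\in A^n}e^{-n\hat h_{k(n)}(x)}\le e^{o(n)}$.
\end{lemma}

\begin{lemma}\label{many}
Let $\mathcal V$ be a neighbourhood of $\nu$ in $\Ms$ and let
$\delta>0$. For all large $n$,
\[
\big|\{x\in A^n:\pi_x\in\mathcal V\}\big|\ge e^{n(h(\nu)-\delta)} .
\]
In particular, the measures $\pi_x$ are dense in $\Ms$.
\end{lemma}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proofs of main results}\label{proofs}

\subsection{Proof of Theorem \ref{one}}\label{proofone}

By \eqref{mono} and Lemma \ref{kraft}, both estimators have the
following properties.
\begin{itemize}
\item[(a)] $K_n:=\sum_{x\in A^n}e^{-nU_n(x)}\le e^{o(n)}$.
\item[(b)] For each fixed $j$ and all large $n$, we have
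$0\le U_n(x)\le H_j(\pi_x)/j$ for all $x\in A^n$.
\end{itemize}

\medskip

\noindent\emph{The rate function.} Let $\nu\in\Ms$ and $u=t\,h(\nu)$
with $t\in[0,1]$. The measures $t\nu+(1-t)\pi_x$ have entropy exactly
$u$, and by Lemma \ref{many} they come arbitrarily close to $\nu$. So
\eqref{rel} gives
\begin{equation}\label{mix}
\I(u)\le-u-\nu(\phi)\qquad\text{whenever }0\le u\le h(\nu).
\end{equation}
Together with the definition of $\I$, this shows that $\I(u)$ is the
infimum of the continuous affine function $-u-\nu(\phi)$ over the fibre
above $u$ of the set
\[
\{(u,\nu)\in\mathbb R\times\Ms:0\le u\le h(\nu)\}.
\]
This set is compact and convex, and it projects onto $[0,\log|A|]$.
Hence \eqref{formula} holds, and $\I$ is convex with compact level sets.

\medskip

\noindent\emph{Upper bound.} Pass to a subsequence along which the upper
limit is attained. We may assume that the events $\{U_n\in C\}$ are
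nonempty along it. Let $x^{(n)}$ maximize $U_n(x)+\pi_x(\phi)$ on
$\{U_n\in C\}$. By \eqref{prob},
\begin{align*}
\rho\{U_n\in C\}
&\le\sum_{x:\,U_n(x)\in C}e^{-nU_n(x)}\,
e^{n(U_n(x)+\pi_x(\phi)+\epsilon_n)}\\
&\le K_n\exp\Big(n\big(U_n(x^{(n)})+\pi_{x^{(n)}}(\phi)+\epsilon_n\big)\Big).
\end{align*}
Along a further subsequence, $U_n(x^{(n)})\to u\in C$ and
$\pi_{x^{(n)}}\to\nu\in\Ms$. By (b), $0\le u\le H_j(\nu)/j$ for every
$j$, that is, $0\le u\le h(\nu)$. By (a) and \eqref{mix}, the upper
limit is at most $u+\nu(\phi)\le-\I(u)\le-\inf_C\I$.

\medskip

\noindent\emph{Lower bound.} Fix $\nu\in\Ms$ and $\delta>0$, write
$u=h(\nu)$, and let
\[
G_n=\{x\in A^n:|U_n(x)-u|<2\delta,\ |\pi_x(\phi)-\nu(\phi)|<\delta\}.
\]
Choose $j$ with $H_j(\nu)/j<u+2\delta$. Then
\[
\mathcal V=\{\mu\in\Ms:H_j(\mu)/j<u+2\delta,\ |\mu(\phi)-\nu(\phi)|<\delta\}
\]
is a neighbourhood of $\nu$. For large $n$, Lemma \ref{many} provides at
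least $e^{n(u-\delta)}$ words with $\pi_x\in\mathcal V$, and by (b) they
all have $U_n(x)<u+2\delta$. At most $K_ne^{n(u-2\delta)}$ words have
$U_n(x)\le u-2\delta$. So by (a), $|G_n|\ge\frac12e^{n(u-\delta)}$ for
large $n$, and \eqref{prob} yields
\begin{equation}\label{local}
\liminf_{n\to\infty}\frac1n\log\rho(G_n)\ge u+\nu(\phi)-2\delta
=-h(\nu|\rho)-2\delta .
\end{equation}
If $h(\nu)\in O$, then $G_n\subset\{U_n\in O\}$ for small $\delta$. Let
$\delta\to0$ and take the supremum over all such $\nu$. \qed

\subsection{Proof of Theorem \ref{two}}

Write $k=k(n)$, and let $(W_n,U_n)$ be either $(\hat\Delta_k,\hat h_k)$
or $(\hat D_k/k,\hat H_k/k)$. We start from the decomposition, also used
in \cite{GGG,CG},
\begin{equation}\label{split}
W_n(x)=-U_n(x)-\pi_x(\phi)+o(1)\qquad\text{uniformly in }x\in A^n .
\end{equation}
For the second pair this follows from \eqref{DH}. For the first, the
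invariance of $\pi_x$ gives
\[
\hat\Delta_k(x)+\hat h_k(x)
=-\int\log\frac{\rho([y_1^k])}{\rho([y_2^k])}\,d\pi_x(y).
\]
By \eqref{gm} the ratio is an average of values of $g$ on $[y_1^k]$, so
its logarithm is within $\var_k(\phi)$ of $\phi(y)$. This proves
\eqref{split}.

The continuous affine function $\nu\mapsto\nu(\phi)$ attains its minimum
at an extreme point, so $L=-\min_{\Ms}\nu(\phi)>0$. By \eqref{split},
$0\le W_n\le L+o(1)$.

Let $C$ be closed. When $\{W_n\in C\}$ is nonempty, let $w_n$ be the
least value of $W_n$ on it. By \eqref{prob}, \eqref{split} and (a),
\[
\rho\{W_n\in C\}\le\sum_{x:\,W_n(x)\in C}e^{-nU_n(x)-nW_n(x)+o(n)}
\le e^{-nw_n+o(n)} .
\]
The sequence $(w_n)$ is bounded and its limit points lie in
$C\cap[0,L]$, which gives the upper bound.

Let $O$ be open and let $h(\nu|\rho)\in O$. By \eqref{split},
$|W_n-h(\nu|\rho)|<4\delta$ on $G_n$ for large $n$. Letting $\delta\to0$
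in \eqref{local}, we get
\[
\liminf_{n\to\infty}\frac1n\log\rho\{W_n\in O\}\ge-h(\nu|\rho).
\]
The range of the affine function $h(\cdot|\rho)$ is an interval. It
contains $h(\rho|\rho)=0$ and the numbers $h(\pi_x|\rho)=-\pi_x(\phi)$,
which come arbitrarily close to $L$ by Lemma \ref{many}. So it contains
$[0,L)$. Since $O$ is open, $O\cap[0,L)$ and $O\cap[0,L]$ have the same
infimum, and the lower bound follows. \qed

\subsection{Proof of Proposition \ref{long}}

Write $k=k(n)$ and assume \eqref{growth2}. Property (b) still holds. Let
$\ell$ be the largest integer with $\ell\le k$ and
$|A|^\ell\le n/\log n$. Then $\ell/k\to1$, and by \eqref{mono}
\[
\frac{\hat H_k}k\ge\frac{\hat H_\ell}k\ge\frac\ell k\,\hat h_\ell
\ge\hat h_\ell-\Big(1-\frac\ell k\Big)\log|A| .
\]
So (a) follows from Lemma \ref{kraft} applied to $\ell$, and the proof
of Theorem \ref{one} applies.

If \eqref{growth2} fails, then $\hat H_k\le\log n$ shows that, for some
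$c<\log|A|$, the event $\{\hat H_k/k>c\}$ is empty for infinitely many
$n$. As $\I(\log|A|)<\infty$, the lower bound fails for $O=(c,\infty)$.
\qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proofs of the lemmas}\label{app}

\subsection{Proof of Lemma \ref{kraft}}

Write $k=k(n)$ and $N=|A|^k$, and take $n$ large enough that $k\le n$.
For $x\in A^n$ define a transition kernel from $A^{k-1}$ to $A$ by
$p_x(a|c)=\pi_x([ca])/\pi_x([c])$, with the value $1/|A|$ if
$\pi_x([c])=0$. By the definition of $\hat h_k$, and because every
factor is at most $1$,
\[
e^{-n\hat h_k(x)}=\prod_{i=k}^{n+k-1}p_x(\tilde x_i|\tilde x_{i-k+1}^{i-1})
\le\prod_{i=k}^{n}p_x(x_i|x_{i-k+1}^{i-1}).
\]
If $p_x$ is replaced by a fixed kernel, the last product has sum
$|A|^{k-1}\le N$ over $x\in A^n$. The kernel $p_x$ is determined by the
$N$ nonnegative integers $n\pi_x([b])$, $b\in A^k$, whose sum is $n$. So
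at most $\binom{n+N}{N}$ kernels occur, and
\[
\sum_{x\in A^n}e^{-n\hat h_k(x)}\le N\binom{n+N}{N}
\le N\Big(\frac{e(n+N)}N\Big)^N .
\]
With $t=N/n$, the right side is at most
$\exp\big(nt(2+\log(1+1/t))\big)$, which is $e^{o(n)}$ because $t\to0$.
\qed

\subsection{Proof of Lemma \ref{many}}

There are $\gamma>0$ and a finite set $\mathcal F$ of continuous
functions such that $\mathcal V$ contains every $\mu\in\Ms$ with
$|\mu(f)-\nu(f)|<2\gamma$ for all $f\in\mathcal F$. Fix $m$ with
$\epsilon_m(f)\le\gamma$ for all $f\in\mathcal F$.

Let $Y^1,Y^2,\dots$ be independent random elements of $A^{\mathbb N}$
with law $\nu$, and let $B^i$ be the word formed by the first $m$
letters of $Y^i$. With $r=\lfloor n/m\rfloor$, let $X\in A^n$ be the
concatenation $B^1\cdots B^r$ followed by a fixed word of length $n-rm$.
Denote its law by $q$. Both $T^{(i-1)m}\tilde X$ and $Y^i$ begin with
$B^i$ for $i\le r$, so \eqref{dist} gives
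\[
\Big|\pi_X(f)-\frac1n\sum_{i=1}^rS_mf(Y^i)\Big|
\le\gamma+\frac mn\|f\|_\infty\qquad(f\in\mathcal F).
\]
By the weak law of large numbers for bounded i.i.d.\ variables, we have
in probability, as $n\to\infty$,
\[
\frac1n\sum_{i=1}^rS_mf(Y^i)\to\nu(f),\qquad
-\frac1n\log q(X)=-\frac1n\sum_{i=1}^r\log\nu([B^i])\to\frac{H_m(\nu)}m .
\]
Since $H_m(\nu)/m\ge h(\nu)$, for large $n$ the set
\[
\{x\in A^n:\pi_x\in\mathcal V,\ q(x)\le e^{-n(h(\nu)-\delta/2)}\}
\]
has $q$-measure at least $1/2$. It therefore has at least
$\frac12e^{n(h(\nu)-\delta/2)}$ elements, and this exceeds
$e^{n(h(\nu)-\delta)}$ for large $n$. \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
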